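# A short proof of Causey's universality theorem for the Szlenk index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Causey proved that for every countable ordinal $\alpha$ there is a Banach space with a basis and Szlenk index $\omega^{\alpha+1}$ that contains an isomorphic copy of every separable space of Szlenk index at most $\omega^\alpha$. We give an elementary proof, including the accompanying Schreier block and tree estimates. The universal space is defined by an explicit formula, and the embeddings come directly from the definition of the Szlenk index. Zippin's embedding theorem is not used; it follows as a corollary.

## 1. The theorem and earlier proofs

Banach spaces are real. We write $(e_t)$ for the unit vectors of $c_{00}$ and $\|\cdot\|_\alpha$ for the norm of the Schreier space $X_\alpha$. Definitions are recalled in Section 2.

**Theorem.** *For every $\alpha<\omega_1$ there is a Banach space $W$ with a shrinking bimonotone basis such that the following hold.*

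**(A)** *The basis satisfies subsequential $X_\alpha$-upper block estimates: for every normalized block sequence $(z_j)$ and every $(c_j)\in c_{00}$,*
$$\Big\|\sum c_jz_j\Big\|\le 2\Big\|\sum c_je_{\min\operatorname{supp}z_j}\Big\|_\alpha .$$

**(B)** *For every separable $X$ with $Sz(X)\le\omega^\alpha$ there is a linear map $T:X\to W$ with $\frac18\|x\|\le\|Tx\|\le\|x\|$.*

**(C)** *Every such $X$ satisfies subsequential $X_\alpha$-upper tree estimates, with constant $24$.*

**(D)** $Sz(W)=\omega^{\alpha+1}$.

This contains the main results of Causey's paper [C1]: Theorems 1.1 and 1.2, Corollary 1.3, and the exact value of the index stated in its abstract.

**Previous results.** Zippin [Z] proved that every space with separable dual embeds into a space with a shrinking basis. Ghoussoub, Maurey and Schachermayer [GMS] gave a second proof. Dodos and Ferenczi [DF] obtained universal spaces with separable dual for classes of bounded Szlenk index. Freeman, Odell, Schlumprecht and Zsák [FOSZ] obtained the index $\omega^{\alpha+1}$ when $\alpha=\beta\omega$. Causey obtained it for all $\alpha$ in [C1], and proved it optimal in [C2].

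The proof in [C1] has three stages.

1. Tree estimates are derived from Zippin's theorem, the Alspach–Judd–Odell description of the Szlenk index, comparisons of ordinal indices, and Gasparis's dichotomy.
2. Tree estimates are converted into an embedding with block estimates, using the infinite games and blocking arguments of [OSZ, FOSZ].
3. Schechtman's universal space is renormed, and a theorem of Johnson, Rosenthal and Zippin supplies a basis.

Schlumprecht [S] later embedded each space with separable dual into a space with a shrinking basis and the same Szlenk index. The shortest route I know through the literature uses this to bypass stage 2. It requires the substantial proof of [S], and still needs the index arguments of stage 1 and a universal construction.

**What is new.** The contribution is the proof, which uses none of these results. Its main step, Lemma 3, approximates each functional by a sequence drawn from fixed finite sets, in such a way that every large oscillation lowers a Szlenk rank. One compactness argument does this at all scales. The increments of these sequences become the coordinates of the embedding. There is no blocking, game, Ramsey theorem, interpolation, or passage from a decomposition to a basis. As a by-product, the Schreier estimates hold for the basis of $W$ itself, with absolute constants.

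Beyond basic functional analysis, we use only the Banach–Mazur theorem that every separable Banach space embeds isometrically into $C[0,1]$, and the standard properties of Schreier families listed in Section 2.

**Borrowed ideas.**

- A tree labelled by a dense subset of $C[0,1]$ comes from Schechtman [Sc].
- The supremum over successive pieces adapts the $Z^V$ construction of [OSZ], with right endpoints as in [C2].
- Inequality (1) and the grouping of terms by size in Section 5 follow [C1].
- Lemma 3 is related to the selections of [GMS] and the single-scale rank neighbourhoods of [HSZ].
- Lemma 4 is a form of the repeated averaging of [AA, AMT].

## 2. Notation

For a weak\*-compact set $L$ in a dual space, $s_\varepsilon(L)$ is the set of points of $L$ all of whose relative weak\* neighbourhoods have norm diameter greater than $\varepsilon$. Its iterates $s_\varepsilon^\xi(L)$ are defined by taking intersections at limit ordinals. The Szlenk index $Sz(X)$ is the least $\xi$ such that $s^\xi_\varepsilon(B_{X^*})=\varnothing$ for all $\varepsilon>0$.

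For finite subsets of $\mathbb N=\{1,2,\dots\}$, the notation $E<F$ means $\max E<\min F$. The Schreier families all contain $\varnothing$, and their other members are as follows.

- $\mathcal S_0$ contains the singletons.
- $\mathcal S_{\beta+1}$ contains the unions of sets $F_1<\dots<F_n$ in $\mathcal S_\beta$ with $n\le\min F_1$.
- For a limit $\beta$, fix any sequence $\beta_n\uparrow\beta$. Then $F\in\mathcal S_\beta$ if $F\in\mathcal S_{\beta_n}$ for some $n\le\min F$.

For $y\in c_{00}$, put $\|y\|_\beta=\max_{F\in\mathcal S_\beta}\sum_{t\in F}|y(t)|$. We use three standard facts (see [AA] and [C2, Section 3]).

**(S1)** $\mathcal S_\beta$ contains the singletons and is closed under subsets and spreads. A *spread* of $\{m_1<\dots<m_l\}$ is a set $\{n_1<\dots<n_l\}$ with all $n_i\ge m_i$.

**(S2)** If $\gamma\le\beta$, there is $\kappa\in\mathbb N$ such that every $F\in\mathcal S_\gamma$ with $\min F\ge\kappa$ lies in $\mathcal S_\beta$. Hence every member of $\mathcal S_\gamma$ is a union of at most $\kappa$ members of $\mathcal S_\beta$.

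**(S3)** The empty set belongs to the $\omega^\beta$-th Cantor–Bendixson derivative of $\mathcal S_\beta\subset\{0,1\}^{\mathbb N}$.

The first two follow at once by induction on $\beta$. The third is needed only for the lower bound in (D).

If $I_1<\dots<I_l$ are nonempty intervals, and $y_j$ is supported in $I_j$ with $\|y_j\|_\alpha\le1$, then
$$\Big\|\sum c_jy_j\Big\|_\alpha\le\Big\|\sum c_je_{\max I_j}\Big\|_\alpha\le2\Big\|\sum c_je_{\min I_j}\Big\|_\alpha. \tag{1}$$
For the first inequality, $F\in\mathcal S_\alpha$ implies $\{\max I_j:F\cap I_j\ne\varnothing\}\in\mathcal S_\alpha$ by (S1). For the second, if $\{\max I_j:j\in J\}\in\mathcal S_\alpha$, then $\{\min I_j:j\in J,\ j>\min J\}$ is a spread of a subset of it. The remaining index contributes a singleton.

## 3. The space $W$

Fix a countable dense set $Q\subset C[0,1]$ containing $0$. Give each $t\in\mathbb N$ a label
$$(t^-,u_t,w_t)\in\{0,1,2,\dots\}\times Q\times\{1,\tfrac12,\tfrac14,\dots\}$$
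so that $t^-<t$ and every triple is used infinitely often. To do this, list all triples with infinite repetition, and replace the first entry of the $t$-th triple by $0$ whenever it is at least $t$.

We call $t^-$ the *parent* of $t$. A *path* is a nonempty set $P=\{t_1<\dots<t_r\}\subset\mathbb N$ with $t_{i+1}^-=t_i$ for $i<r$. For $f\in c_{00}$ put
$$|f|_P=\Big\|\sum_{t\in P}f(t)u_t\Big\|+\sum_{t\in P}w_t|f(t)|.$$
A *system* consists of paths $P_1<\dots<P_l$ and numbers $\lambda_i\ge0$ with $\|\sum\lambda_ie_{\max P_i}\|_\alpha\le1$. In particular, $\lambda_i\le 1$. For $f,z\in c_{00}$ define
$$\|f\|_*=\sup_{\text{systems}}\sum_i\lambda_i|f|_{P_i},\qquad \|z\|=\sup\{\langle f,z\rangle:f\in c_{00},\ \|f\|_*\le1\}.$$
We have $|f|_P\le\|f\|_*$ for every path $P$, and
$$\max_t w_t|f(t)|\le\|f\|_*\le\sum_t(\|u_t\|+w_t)|f(t)|.$$
So both formulas define norms. Let $W$ be the completion of $(c_{00},\|\cdot\|)$.

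**Lemma 1.** *The sequence $(e_t)$ is a bimonotone basis of $W$. If $I_1<\dots<I_l$ are nonempty intervals and $z_j$ is supported in $I_j$, then*
$$\Big\|\sum z_j\Big\|\le\Big\|\sum\|z_j\|e_{\max I_j}\Big\|_\alpha. \tag{2}$$

*Proof.* Write $If$ for the restriction of $f$ to an interval $I$. Intersecting the paths of a system with $I$, and discarding empty intersections, gives a system by (S1). Thus $\|If\|_*$ is the supremum of $\sum\lambda_i|f|_{P_i}$ over systems lying in $I$. In particular $\|If\|_*\le\|f\|_*$. By duality $\|Iz\|\le\|z\|$, which is the first assertion.

For (2), put $c_j=\|z_j\|$ and scale so that $\|\sum c_je_{\max I_j}\|_\alpha=1$. Choose a system in each $I_j$ and multiply its coefficients by $c_j$. By (1), these together form a system. Taking suprema gives $\sum c_j\|I_jf\|_*\le\|f\|_*$. Therefore
$$\Big\langle f,\sum z_j\Big\rangle=\sum\langle I_jf,z_j\rangle\le\sum c_j\|I_jf\|_*\le\|f\|_*.\qquad\square$$

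Inequalities (1) and (2) prove **(A)**. We show that the basis is shrinking in Section 6.

## 4. Two lemmas on decreasing ordinals

The first lemma says that a decreasing sequence of ordinals below $\omega^\alpha$, placed far enough out in $\mathbb N$, occupies a Schreier set.

**Lemma 2.** *There is an $\mathbb N$-valued function $h_\alpha$ on the nonempty strictly decreasing sequences in $[0,\omega^\alpha)$ with the following property. If $\omega^\alpha>\xi_1>\dots>\xi_l$, and $m_1<\dots<m_l$ satisfy $m_i\ge h_\alpha(\xi_1,\dots,\xi_i)$ for all $i$, then $\{m_1,\dots,m_l\}\in\mathcal S_\alpha$.*

*Proof.* We use induction on $\alpha$. For $\alpha=0$ we have $l=1$, so take $h_0=1$.

To pass to $\alpha+1$, write $\xi_i=\omega^\alpha k_i+\eta_i$ with $k_i<\omega$ and $\eta_i<\omega^\alpha$. Then $k_1\ge k_2\ge\cdots$. Put
$$h_{\alpha+1}(\xi_1,\dots,\xi_i)=\max\{k_1+1,\ h_\alpha(\eta_j,\dots,\eta_i)\},$$
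where $j$ is the first index with $k_j=k_i$. Grouping by the value of $k_i$ splits $\{m_1,\dots,m_l\}$ into at most $k_1+1\le m_1$ successive members of $\mathcal S_\alpha$.

For a limit $\alpha$, let $n$ be least with $\xi_1<\omega^{\alpha_n}$, and put $h_\alpha(\xi_1,\dots,\xi_i)=\max\{n,h_{\alpha_n}(\xi_1,\dots,\xi_i)\}$. Then $\{m_1,\dots,m_l\}\in\mathcal S_{\alpha_n}$ and $n\le m_1$. $\square$

Now let $X$ be separable with $Sz(X)\le\omega^\alpha$. Fix a dense sequence $(x_i)$ in $X$, and give $K=B_{X^*}$ the weak\* topology. For $p\in K$ and $k\ge1$, let $r_k(p)$ be the unique ordinal $\xi<\omega^\alpha$ with
$$p\in s_{2^{-k}}^{\xi}(K)\setminus s_{2^{-k}}^{\xi+1}(K).$$

**Lemma 3.** *There are finite sets $D_0=\{0\},D_1,D_2,\ldots\subset K$ such that every $x^*\in K$ admits a sequence $p_n\in D_n$ with these properties:*

(a) *$|(p_n-x^*)(x_i)|\le4^{-n}$ for $i\le n$.*

(b) *If $1\le k\le n\le m$, then $r_k(p_m)\le r_k(p_n)$. The inequality is strict if $\|p_m-p_n\|>2^{-k}$.*

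*Proof.* Let $q\in K$ and $\xi=r_k(q)$. Some open neighbourhood $O$ of $q$ meets $s^\xi_{2^{-k}}(K)$ in a set of diameter at most $2^{-k}$, and therefore misses $s^{\xi+1}_{2^{-k}}(K)$. So every $p\in O$ satisfies
$$r_k(p)\le r_k(q),\quad\text{with strict inequality if }\|p-q\|>2^{-k}. \tag{3}$$
Consequently, for each $n\ge1$ there is a closed neighbourhood $U_n(q)$ of $q$ in $K$ whose points $p$ satisfy (3) for all $k\le n$, and $|(p-q)(x_i)|\le4^{-n}$ for all $i\le n$.

We define finite families $\mathcal C_n$ of pairs $(C,p)$, where $C\subset K$ is compact and $p\in C$. Start with $\mathcal C_0=\{(K,0)\}$. For each $(C,p)\in\mathcal C_{n-1}$, cover $C$ by finitely many sets $U_n(q)$ with $q\in C$, and put the pairs $(C\cap U_n(q),q)$ into $\mathcal C_n$. Let $D_n$ be the set of second entries of pairs in $\mathcal C_n$.

Given $x^*\in K$, start from $(C_0,p_0)=(K,0)$ and choose successively $(C_n,p_n)\in\mathcal C_n$ with
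$$x^*\in C_n=C_{n-1}\cap U_n(p_n).$$
For $m\ge n\ge 1$, both $x^*$ and $p_m$ lie in $C_n\subset U_n(p_n)$. This gives (a) and (b). $\square$

By (b), for each $k$ the ordinals $r_k(p_n)$ are eventually constant, so $(p_n)$ is norm Cauchy. By (a), its limit is $x^*$. Thus $X^*$ is separable, and by the Banach–Mazur theorem we may regard **the dual $X^*$** as a subspace of $C[0,1]$.

## 5. The embedding

### Choice of coordinates

For $n\ge1$ let
$$V_n=\{v\in D_n-D_{n-1}:\ |v(x_i)|\le5\cdot4^{-n}\text{ for all }i<n\},$$
where $D_n-D_{n-1}$ is the set of differences. Then $V_n$ is finite. By (a), it contains $p_n-p_{n-1}$ for every sequence given by Lemma 3.

Let $H_n$ be the maximum of $h_\alpha$ over the strictly decreasing sequences in the finite set
$$R_n=\{r_k(p):1\le k\le n,\ p\in D_0\cup\dots\cup D_n\}.$$

List the pairs $(n,v)$ with $v\in V_n$ in order of nondecreasing $n$. Assign to them successively integers $t=t(n,v)$ such that $t^-$ is the previously assigned integer ($0$ at the first step), and
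$$w_t=2^{-n},\qquad\|u_t-v\|\le2^{-n},\qquad t\ge H_n. \tag{4}$$
This is possible because every label occurs infinitely often. Put
$$L_nx=\sum_{v\in V_n}v(x)e_{t(n,v)},\qquad Tx=\sum_{n=1}^\infty L_nx .$$

### Convergence and the upper bound

For $0\le a<b$, the set $P=\{t(n,v):a<n\le b,\ v\in V_n\}$ is a path. By (4), every $f\in c_{00}$ satisfies
$$\Big|\Big\langle f,\sum_{a<n\le b}L_nx\Big\rangle\Big|\le\|x\|\,\Big\|\sum_{a<n\le b}\sum_{v\in V_n}f(t(n,v))\,v\Big\|\le\|x\|\,|f|_P\le\|x\|\,\|f\|_*.$$
If $i\le a$, the definition of $V_n$ also gives
$$\Big|\Big\langle f,\sum_{a<n\le b}L_nx_i\Big\rangle\Big|\le5\cdot2^{-a}\sum_{t\in P}w_t|f(t)|\le5\cdot2^{-a}\|f\|_*.$$
So the partial sums of $\sum L_n$ are contractions from $X$ to $W$, and they converge on the dense set $\{x_i\}$. Hence $T$ is well defined and $\|T\|\le1$.

### The lower bound

Fix $x^*\in K$, take $(p_n)$ from Lemma 3, and fix $N\ge1$. Put
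$$\tau_n=t(n,p_n-p_{n-1}),\qquad f=\sum_{n=1}^Ne_{\tau_n}.$$
Telescoping gives $\langle f,\sum_{n\le N}L_nx\rangle=p_N(x)$. It suffices to prove
$$\|f\|_*\le8. \tag{5}$$
Indeed, letting $N\to\infty$ then gives $|x^*(x)|\le8\|Tx\|$ for every $x^*\in K$.

Let $(P_i,\lambda_i)$ be a system. Discard the paths that miss $\operatorname{supp}f$, and renumber. Since parents are unique, a path containing two of the $\tau_n$ contains all the intermediate ones. Thus
$$P_i\cap\operatorname{supp}f=\{\tau_n:a_i<n\le b_i\},\qquad 0\le a_1<b_1\le a_2<b_2\le\cdots.$$
In particular $a_i\ge i-1$. Put $d_i=\|p_{b_i}-p_{a_i}\|\le2$. By (4) and telescoping,
$$|f|_{P_i}\le d_i+2\sum_{a_i<n\le b_i}2^{-n},\qquad\text{so}\qquad\sum_i\lambda_i|f|_{P_i}\le2+\sum_i\lambda_id_i. \tag{6}$$

Fix $k\ge1$ and let $A=\{i>k:d_i>2^{-k}\}$. For $i\in A$ we have $a_i\ge k$. So for $i<j$ in $A$, Lemma 3(b) gives
$$r_k(p_{a_j})\le r_k(p_{b_i})<r_k(p_{a_i}).$$
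The ordinals $r_k(p_{a_i})$, $i\in A$, therefore decrease strictly. For each $i\in A$, those with index at most $i$ belong to $R_{b_i}$, and $\max P_i\ge\tau_{b_i}\ge H_{b_i}$. Lemma 2 shows that $\{\max P_i:i\in A\}\in\mathcal S_\alpha$.

By the definition of a system, $\sum_{i\in A}\lambda_i\le1$. Allowing also for the indices $i\le k$, we get
$$\sum_{i:\,d_i>2^{-k}}\lambda_i\le k+1.$$
Every $d\in[0,2]$ satisfies $d\le\sum_{k\ge1:\,2^{-k}<d}2^{1-k}$. Hence
$$\sum_i\lambda_id_i\le\sum_{k\ge1}(k+1)2^{1-k}=6.$$
Together with (6), this proves (5), and so **(B)**.

### Tree estimates

A *normalized weakly null even tree* in $X$ is a family of unit vectors $x_{(k_1,\dots,k_{2n})}$, indexed by the increasing tuples of even length, that is weakly null in the last index when the others are fixed. Assertion (C) means that every such tree admits $k_1<k_2<\cdots$ with
$$\Big\|\sum c_nx_{(k_1,\dots,k_{2n})}\Big\|\le24\Big\|\sum c_ne_{k_{2n-1}}\Big\|_\alpha\qquad\text{for all }(c_n)\in c_{00}.$$

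Start with $k_1=1$. Given $k_1,\dots,k_{2n-1}$, use weak nullity to choose $k_{2n}>k_{2n-1}$ so that the restriction of $y_n=Tx_{(k_1,\dots,k_{2n})}$ to $[1,k_{2n-1})$ has norm less than $2^{-n}$. Then choose $k_{2n+1}>k_{2n}$ so that the restriction $z_n$ of $y_n$ to $[k_{2n-1},k_{2n+1})$ satisfies $\|y_n-z_n\|<2^{-n}$.

Since $\|z_n\|\le1$, inequalities (1) and (2) give
$$\Big\|\sum c_ny_n\Big\|\le\Big\|\sum c_nz_n\Big\|+\max_n|c_n|\le3\Big\|\sum c_ne_{k_{2n-1}}\Big\|_\alpha .$$
Now (B) gives **(C)**.

## 6. The Szlenk index of $W$

### The upper bound and shrinking

This part uses only Lemma 1. For $g\in W^*$ and an interval $I$, let $\|g\|_I$ be the norm of $g$ on $\operatorname{span}\{e_t:t\in I\}$. Fix $\varepsilon>0$. Define decreasing weak\*-compact sets by
$$B_0=B_{W^*},\qquad B_{\xi+1}=\bigcap_n\overline{\{g\in B_\xi:\|g\|_{(n,\infty)}>\varepsilon\}}^{\,w^*},$$
taking intersections at limit ordinals.

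Let $\mu\in c_{00}$ be a probability vector with support $m_1<\dots<m_l$, and write $\mu(F)=\sum_{t\in F}\mu(t)$. For $m_0<m_1$, say that $g$ *detects $\mu$ beyond $m_0$* if
$$\|g\|_{(m_{j-1},m_j]}>\varepsilon\qquad(1\le j\le l).$$
This is a weak\*-open condition on $g$. If it holds for some $g\in B_{W^*}$, choose unit vectors $z_j$ supported in these intervals with $g(z_j)>\varepsilon$. Then (2) gives
$$\varepsilon<g\Big(\sum\mu(m_j)z_j\Big)\le\|\mu\|_\alpha. \tag{7}$$

**Lemma 4.** *Let $\beta,\xi<\omega_1$ and $n,N\in\mathbb N$. If a weak\*-open set $U$ meets $B_{\xi+\omega^\beta N}$, then some $g\in U\cap B_\xi$ detects beyond $n$ a probability vector $\mu$ with $\|\mu\|_\beta\le2/N$.*

*Proof.* We use induction on $\beta$, with all other parameters arbitrary. We first prove the following, for all $U$, $\xi$, $n$ and $\delta>0$.

> $(*)$ If $U$ meets $B_{\xi+\omega^\beta}$, then some $g\in U\cap B_\xi$ detects beyond $n$ a probability vector $\mu$ such that $\mu(F)\le\delta$ whenever $F\in\mathcal S_\beta$ and $\min F\le n$.

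For $\beta=0$, some $g\in U\cap B_\xi$ has $\|g\|_{(n,\infty)}>\varepsilon$. Take $\mu=e_m$ with $m>n$ large.

For $\beta>0$, there are $\gamma<\beta$ and $\kappa\in\mathbb N$ such that every $F\in\mathcal S_\beta$ with $\min F\le n$ is a union of at most $\kappa$ members of $\mathcal S_\gamma$. If $\beta=\gamma+1$, take $\kappa=n$. If $\beta$ is a limit, take $\gamma=\beta_n$ and apply (S2) to $\beta_1,\dots,\beta_n$. Choose an integer $N'\ge2\kappa/\delta$. Since $\omega^\gamma N'<\omega^\beta$, the lemma for $\gamma$ and $N'$ gives $(*)$.

Now let $U_0=U$ meet $B_{\xi+\omega^\beta N}$, and put $n_0=n$. For $j=1,\dots,N$, apply $(*)$ to $U_{j-1}$, the ordinal $\xi+\omega^\beta(N-j)$, the integer $n_{j-1}$, and $\delta=1/N$. Call the resulting vector $\mu_j$, and put
$$n_j=\max\operatorname{supp}\mu_j,\qquad U_j=\{g\in U_{j-1}:g\text{ detects }\mu_j\text{ beyond }n_{j-1}\}.$$
The set $U_j$ is open and meets $B_{\xi+\omega^\beta(N-j)}$, so the process continues.

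Any $g\in U_N\cap B_\xi$ detects $\mu=\frac1N\sum_j\mu_j$ beyond $n$. Let $F\in\mathcal S_\beta$. The first $\mu_j$ whose support meets $F$ gives it mass at most $1$. By $(*)$, each later one gives it mass at most $1/N$. Hence $\mu(F)\le2/N$. $\square$

Take $N\ge2/\varepsilon$. Lemma 4 with $\beta=\alpha$, $\xi=0$ and $U=W^*$, together with (7), shows that
$$B_{\omega^\alpha N}=\varnothing .$$
A functional $g\in B_{W^*}$ with $\|g\|_{(n,\infty)}>\varepsilon$ for all $n$ would belong to every $B_\xi$, so none exists. As $\varepsilon$ is arbitrary, the basis is shrinking.

Next let $g\in B_\xi\setminus B_{\xi+1}$. There are $n$ and a weak\* neighbourhood $U$ of $g$ such that $\|\cdot\|_{(n,\infty)}\le\varepsilon$ on $U\cap B_\xi$. Shrink $U$ so that its diameter for the seminorm $\|\cdot\|_{[1,n]}$ is at most $\varepsilon$. By bimonotonicity, $U\cap B_\xi$ has norm diameter at most $3\varepsilon$.

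Thus $s_{3\varepsilon}(B_\xi)\subset B_{\xi+1}$, and by induction $s^\xi_{3\varepsilon}(B_{W^*})\subset B_\xi$. Since $\omega^\alpha N<\omega^{\alpha+1}$, we conclude that $Sz(W)\le\omega^{\alpha+1}$.

### The lower bound

Write $B=B_{W^*}$. Let $m_1<m_2<\cdots$ be the integers with label $(0,0,1)$. Each path contains at most one of them, and $\|e_{m_j}\|\le1$.

For $F\in\mathcal S_\alpha$ put $g_F=\sum_{j\in F}e_{m_j}$. Then $|g_F|_P$ is $1$ if $P$ meets $\operatorname{supp}g_F$, and $0$ otherwise. In any system, the maxima of the paths meeting $\operatorname{supp}g_F$ form a spread of a subset of $F$. Hence $\|g_F\|_*\le1$.

So $F\mapsto g_F$ is a weak\*-continuous map from $\mathcal S_\alpha$ into $B$, and distinct sets have images at distance at least $1$. It therefore maps the $\xi$-th Cantor–Bendixson derivative into $s_{1/2}^\xi(B)$. By (S3), $0\in s^{\omega^\alpha}_{1/2}(B)$.

We finish with the usual scaling argument. For $g\in(N-1)B$ we have $g+B\subset NB$, so translation gives $(N-1)B\subset s_{1/2}^{\omega^\alpha}(NB)$. Iterating and rescaling, $0\in s_{1/(2N)}^{\omega^\alpha N}(B)$ for every $N$. Thus $Sz(W)\ge\omega^{\alpha+1}$. This proves **(D)** and completes the proof of the Theorem. $\blacksquare$

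**Remark.** A space with separable dual has countable Szlenk index [Sz]. The Theorem therefore also gives Zippin's theorem that every such space embeds into a space with a shrinking basis.
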